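\documentclass[letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\W}{\mathsf{W[1]}}
\newcommand{\sW}{\mathsf{\#W[1]}}

\title{Slab Networks for Permutation Pattern Matching:\\
A Treewidth Dichotomy for Counting, and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The copies of a pattern $\sigma$ in a permutation of length $n$ can be counted in time $n^{O(\tw(\sigma))}$, where $\tw(\sigma)$ is the treewidth of the incidence graph of $\sigma$. Hardness is known for special families of patterns, most generally for hereditary classes with the \emph{long path property} [Jel\'inek, Opler, and Pek\'arek, IPEC 2021]. That work left open whether some family of unbounded treewidth is tractable.

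We settle this question for counting, with no structural assumption on the family. Our results are as follows.
\begin{enumerate}
\item \textbf{A complete dichotomy for counting:} For every recursively enumerable set of patterns, counting takes polynomial time if the set has bounded treewidth, and is $\sW$-complete otherwise. The set need not be hereditary.
\item \textbf{The same dichotomy for multi-rectangle detection:} If each point of the pattern must be found in a prescribed rectangle, then detection is $\W$-complete for every such set of unbounded treewidth.
\item \textbf{Detection and approximate counting:} For classes closed under splitting a point into two adjacent points, bounded treewidth also characterizes polynomial-time detection and fixed-parameter approximate counting, assuming $\FPT\ne\W$.
\end{enumerate}
The proofs build on the slab viewpoint that Ben-Eliezer and Even introduced for range queries. We show that every pattern of large treewidth can be cut into rows and columns that together form a planar network of equality tests.
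\end{abstract}

\tableofcontents

\section{Introduction}

An instance of Permutation Pattern Matching (PPM) consists of a \emph{pattern} $\sigma:[k]\to[k]$ and a \emph{text} $\pi:[n]\to[n]$, both permutations. An \emph{embedding}, or \emph{copy}, of $\sigma$ is a choice of $k$ entries of $\pi$ that have the same relative order as $\sigma$. Deciding whether a copy exists is NP-complete~\cite{BBL98}, but it takes linear time for every fixed pattern~\cite{GM14}. Counting the copies, a task that arises in rank-based statistics~\cite{EL21}, behaves differently: it is $\sW$-hard when parameterized by $k$~\cite{BKM21}.

Not all patterns are equally difficult. The \emph{incidence graph} $G_\sigma$ joins two entries of $\sigma$ if they are consecutive in position or in value, and we write $\tw(\sigma)$ for its treewidth. Both detection and counting take polynomial time on any set of patterns of bounded treewidth~\cite{AR08,BKM21}. This leads to the following question.
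\begin{center}
\emph{Is bounded treewidth the only reason for a set of patterns to be tractable?}
\end{center}
Jel\'inek and Kyn\v{c}l asked it for detection~\cite[Section~5]{JK17}. Jel\'inek, Opler, and Pek\'arek~\cite{JOP21} took it up for counting, noting that all known polynomial cases have bounded treewidth. They proved hardness for hereditary classes with the \emph{long path property}, that is, classes containing monotone grid classes whose cell graphs are arbitrarily long paths. They left the general case open.

\subsection{Our Contributions}

Our main result answers the question for counting. It applies to arbitrary sets of patterns, and it does not go through the long path property. Throughout, the parameter is the pattern length.

\begin{theorem}[Counting Dichotomy]\label{thm:count}
Let $\C$ be a recursively enumerable set of permutations. If $\C$ has bounded treewidth, then the copies of a pattern from $\C$ in a given text can be counted in polynomial time. Otherwise, this problem is $\sW$-complete under fixed-parameter Turing reductions.
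\end{theorem}

Thus, unless $\FPT=\sW$, three conditions on $\C$ coincide: bounded treewidth, polynomial-time counting, and fixed-parameter counting.

Ben-Eliezer and Even~\cite{BE26} studied \emph{multi-rectangle} queries, in which the $p$-th point of the copy must lie in a given rectangle $R_p$. They obtained fine-grained bounds for particular patterns. We classify all sets of patterns, already for a single query.

\begin{theorem}[Multi-Rectangle Dichotomy]\label{thm:rect}
Let $\C$ be a recursively enumerable set of permutations. Multi-rectangle detection of patterns from $\C$ takes polynomial time if $\C$ has bounded treewidth, and is $\W$-complete otherwise.
\end{theorem}

Both theorems follow from one reduction, which works for each individual pattern. Given a coloring of the text by $[k]$, call an embedding \emph{colorful} if it uses every color, and \emph{aligned} if its $p$-th point has color $p$ for every $p$.

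\begin{theorem}[Clique-to-Pattern Reduction]\label{thm:reduction}
There are a constant $c_0$ and a computable function $f$ with the following property. Let $g\ge2$, let $\sigma$ be a pattern of length $k$ with $\tw(\sigma)\ge c_0g^{20}$, and let $G=(V,E)$ be a graph with $E\neq\emptyset$ and $N=|V|+|E|$. In time $f(k)\cdot N\log N$ one can compute a text $\pi$ of length at most $kN$, a coloring of $\pi$ by $[k]$, and rectangles $R_1,\dots,R_k$ such that:
\begin{enumerate}
\item the points of $\pi$ in $R_p$ are exactly the points of color $p$;
\item every colorful embedding of $\sigma$ is aligned; and
\item the number of aligned embeddings of $\sigma$ equals the number of $g$-cliques of $G$.
\end{enumerate}
\end{theorem}

In particular, an $O(n^\alpha)$-time algorithm for counting one such pattern, with $\alpha\ge1$, counts $g$-cliques in time $O(N^\alpha\log N)$.

\paragraph{Applications.}
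Two points are \emph{twins} if they are consecutive both in position and in value. A hereditary class is \emph{twin-closed} if it is closed under replacing a point by two twins, both ascending and descending. Examples are all substitution-closed classes containing $12$ and $21$, and all classes defined by forbidding permutations that have no twins. For these classes treewidth also governs detection and approximation.

\begin{theorem}[Twin-Closed Classes]\label{thm:twin}
Let $\C$ be a recursively enumerable twin-closed class of unbounded treewidth.
\begin{enumerate}
\item If patterns from $\C$ can be detected in polynomial time, then $\FPT=\W$.
\item For every integer $c\ge1$, approximating the number of copies of a pattern from $\C$ within a factor of $n^c$ is $\W$-hard.
\end{enumerate}
\end{theorem}

This answers the question of Jel\'inek and Kyn\v{c}l for twin-closed classes, assuming $\FPT\ne\W$. We do not settle detection or approximate counting for arbitrary hereditary classes, and we make no claim of NP-hardness.

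\subsection{Recent Progress on the Exponential Time Hypothesis}

The lower bounds of~\cite{BKM21,JOP21,Opl26} are stated under the Exponential Time Hypothesis (ETH). A refutation of ETH has recently been announced; see Kozma~\cite{Koz26} for references and for consequences for pattern counting. We do not use ETH anywhere. Our theorems are unconditional reductions from detecting or counting cliques. In particular, Theorem~\ref{thm:count} shows that all recursively enumerable sets of unbounded treewidth stand or fall together: if one of them admits fixed-parameter counting, then all patterns do.

\subsection{Technical Overview}

\paragraph{Warm-Up: Slabs and Enclosure~\cite{BE26}.}
We take two ideas from Ben-Eliezer and Even. The first underlies their rectangle-to-slab reduction. Once the plane is cut by a grid, the horizontal order of two points in different columns is already decided, and so is the vertical order of two points in different rows. The only constraints that survive are those inside a single column or row, that is, inside a \emph{slab}.

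The second idea underlies their reduction from set disjointness: one slab can test equality. Suppose that elements are spaced far apart, that $e$ is written as the two values $e$ and $e+2$, and that $e'$ is written as the value $e'+1$. Then the third value is enclosed by the first two if and only if $e=e'$.

In~\cite{BE26} the grid is placed on the text. We place it on the \emph{pattern}. We then build a text with the same grid, in which each point of the pattern is replaced by many candidates. A candidate carries one label for its column and one for its row. A choice of candidates is a copy exactly when the labels are sorted inside every slab.

\paragraph{Why Large Treewidth Is Not Immediately Enough.}
For graph homomorphisms, one finds a grid minor and puts an arbitrary constraint on each of its edges~\cite{DJ04,Gro07}. Three things go wrong here. First, an edge of $G_\sigma$ expresses only an inequality. Second, the enclosure test needs two points that are already known to carry the same label, and we may not add points to $\sigma$. Third, the text is uncolored. Inclusion--exclusion isolates the colorful copies, but a colorful copy may use a candidate meant for one point in the role of another.

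\paragraph{Rings and Wires.}
Consider a cycle that alternates between columns and rows, which we call a \emph{ring}. We order the labels in each slab so that they can only increase as we go around the ring. They must then all be equal, so a ring stores a variable. Any further point that lies strictly inside a slab of the ring is enclosed by two equal labels, and so it reads the variable. It passes part of this value along a path of slabs, which we call a \emph{wire}. One wire transmits an inequality, and two opposite wires transmit an equality. A $g\times g$ array of rings joined in this way encodes $g$-cliques.

\paragraph{Finding the Network in an Arbitrary Pattern.}
We split each point of $\sigma$ into a horizontal and a vertical vertex, obtaining a graph of maximum degree three. By a theorem of Korhonen~\cite{Kor23}, it contains an \emph{induced} subdivision of the required planar network. This is not yet enough, because a wire might leave a ring from the end of a slab, where it is not enclosed. We therefore surround each branching vertex by two hexagons, which let us rotate its three branches to the position we need.

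Inducedness resolves the third difficulty. It ensures that each cell of our grid holds at most one point of $\sigma$. A colorful copy has the correct number of points in each slab, so each of its points lies in the correct cell, and hence has the correct color.

\paragraph{Anchors.}
Inclusion--exclusion is unavailable for detection and approximation. In a twin-closed class we can instead insert long monotone runs along the grid lines, and these force a copy to respect the grid.

\subsection{Related Work}

\paragraph{Restricted patterns: detection.}
Separable patterns can be detected in polynomial time~\cite{BBL98}, and Ahal and Rabinovich~\cite{AR08} extended this to bounded treewidth. Dichotomies are known for classes defined by one forbidden pattern~\cite{JK17} and for monotone grid classes~\cite{JOP20}. These works prove NP-hardness, which Theorem~\ref{thm:twin} does not, but they rely on the explicit structure of the class. Using long monotone runs as anchors is standard in this line of work.

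\paragraph{Restricted patterns: counting.}
Berendsohn~\cite{Ber19} proved hardness of counting patterns that avoid $654321$. The closest work to ours is~\cite{JOP21}, which treats classes with the long path property under mild computability assumptions. Its reductions are quantitatively more efficient than ours, but they use the freedom to design the pattern inside a grid class. We have to work with whichever patterns $\C$ provides. For short patterns, Dudek and Gawrychowski~\cite{DG20} related counting to $4$-cycles in graphs.

\paragraph{Colored and approximate variants.}
Guillemot and Marx~\cite{GM14} proved that finding an aligned embedding is $\W$-hard for unrestricted patterns. The inclusion--exclusion step from colorful to uncolored copies appears in~\cite{BKM21}. Opler~\cite{Opl26} proved inapproximability for unrestricted patterns, and the second part of Theorem~\ref{thm:twin} follows his idea of creating a gap by inflating anchors.

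\paragraph{Dichotomies for graphs.}
Theorem~\ref{thm:count} is the analogue for permutations of the classifications of Dalmau and Jonsson~\cite{DJ04} for counting homomorphisms and of Curticapean and Marx~\cite{CM14} for counting subgraphs. Our array of variables is the usual grid tiling encoding of cliques. Planar systems of inequalities were used in a related way by Marx and Sidiropoulos~\cite{MS14}.

\section{Preliminaries}

\subsection{Permutation Pattern Matching Definitions}

We view $\sigma$ as the point set $\{(p,\sigma(p)):p\in[k]\}$ and name each point by its position $p$. An embedding of $\sigma$ in $\pi$ is an increasing map $\varphi:[k]\to[n]$ such that $\pi(\varphi(p))<\pi(\varphi(q))$ if and only if $\sigma(p)<\sigma(q)$. The number of embeddings is $\#_\sigma(\pi)$. A \emph{class} is a hereditary set of permutations, meaning that it is closed under deleting points.

\begin{problem}[Pattern problems for $\C$]
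The input is a pattern $\sigma$, promised to be in $\C$, and a text $\pi$. In \emph{counting} we compute $\#_\sigma(\pi)$, and in \emph{detection} we decide whether it is positive. In \emph{multi-rectangle detection} we are also given axis-parallel rectangles $R_1,\dots,R_k$, and we decide whether some embedding maps each point $p$ into $R_p$.
\end{problem}

An approximation within a factor of $\rho$ is a number between $\#_\sigma(\pi)/\rho$ and $\rho\cdot\#_\sigma(\pi)$. Detecting $g$-cliques is $\W$-complete~\cite{DF95}, and counting them is $\sW$-complete~\cite{FG04}.

The embeddings of $\sigma$ are the solutions of a binary constraint satisfaction problem with domain $[n]$ and constraint graph $G_\sigma$. Dynamic programming on a tree decomposition gives the following.

\begin{theorem}[\cite{AR08,BKM21}]\label{thm:upper}
For every fixed $t$, the embeddings of a pattern with $\tw(\sigma)\le t$ can be counted in polynomial time, even if each $\varphi(p)$ is restricted to a given subset of $[n]$.
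\end{theorem}

\subsection{The Split Graph and Induced Minors}

The \emph{split graph} $\Gamma_\sigma$ has vertices $x_1,\dots,x_k,y_1,\dots,y_k$ and two kinds of edges:
\begin{itemize}
\item the \emph{order edges} $x_ix_{i+1}$ and $y_iy_{i+1}$, for $i\in[k-1]$;
\item the \emph{point edges} $x_py_{\sigma(p)}$, for $p\in[k]$.
\end{itemize}
We identify the point $p$ with its point edge. Each vertex has exactly one point edge and at most two order edges. Contracting all point edges gives $G_\sigma$, so $\tw(\Gamma_\sigma)\ge\tw(\sigma)$. Every cycle contains at least two point edges, and these are disjoint, so $\Gamma_\sigma$ is triangle-free.

A graph $J$ is an \emph{induced minor} of $\Gamma$ if there are disjoint connected vertex sets $(B_u)_{u\in V(J)}$ in $\Gamma$ such that, for $u\neq u'$, some edge joins $B_u$ to $B_{u'}$ if and only if $uu'\in E(J)$. We use two published results.

\begin{theorem}[{\cite[Theorem~1]{Kor23}}]\label{thm:kor}
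There is a function $h(m,d)=O(m^{10}+2^{d^5})$ such that every graph of maximum degree at most $d$ and treewidth at least $h(m,d)$ has the $m\times m$ grid as an induced minor.
\end{theorem}

\begin{theorem}[\cite{RST94}]\label{thm:rst}
Every planar graph with $v$ vertices is a minor of an $m\times m$ grid with $m=O(v)$.
\end{theorem}

\section{From Large Treewidth to Slab Networks}\label{sec:network}

In this section we find the network that is used in all of our reductions. For $g\ge2$, define a graph $F_g$ from the $g\times g$ grid as follows. Replace each grid vertex $(i,j)$ of degree $\delta$ by a cycle of length $2\delta$, called the \emph{ring} $(i,j)$. Replace each grid edge by two edges drawn side by side, called \emph{wires}, so that each ring vertex meets exactly one wire. The graph $F_g$ is planar and cubic, and it has $O(g^2)$ vertices.

In a subdivision of $F_g$ we keep the names ring and wire for the corresponding cycles and paths. The vertices of degree three are \emph{junctions}. An \emph{arc} is the part of a ring between two consecutive junctions.

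\begin{definition}[Network]\label{def:network}
A \emph{$g$-network} of $\sigma$ is an induced subgraph $H$ of $\Gamma_\sigma$ that is a subdivision of $F_g$ and satisfies:
\begin{enumerate}
\item[(N1)] the first and last edges of each wire are point edges;
\item[(N2)] each wire has at least five point edges, and each arc has at least three.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:network}
There is a constant $c_0$ such that, for every $g\ge2$, every pattern with $\tw(\sigma)\ge c_0g^{20}$ has a $g$-network.
\end{lemma}

We derive this from a version in which the position of a point edge can be prescribed at every vertex.

\begin{lemma}[Marked Subdivisions]\label{lem:marked}
There is a constant $c_1$ with the following property. Let $F$ be a planar graph with $v$ vertices, all of degree two or three, and let each vertex $u$ mark one of its edges. If $\tw(\sigma)\ge c_1v^{10}$, then $\Gamma_\sigma$ has an induced subgraph that is a subdivision of $F$ in which:
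\begin{enumerate}
\item the images of the vertices of $F$ are pairwise non-adjacent;
\item for every $u$, the path representing the edge marked by $u$ leaves the image of $u$ by a point edge.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:network} using Lemma~\ref{lem:marked}]
Let $F$ be $F_g$ with every edge subdivided three times, so that $v=O(g^2)$. Each original vertex marks its edge on the wire, and each new vertex marks either of its edges. Apply Lemma~\ref{lem:marked}. The marks of the original vertices give (N1). Since the images are pairwise non-adjacent, different vertices of $F$ supply different point edges. Each arc receives three from its new vertices, and each wire receives three from its new vertices and two from its ends. This gives (N2).
\end{proof}

\subsection{Rotating the Branches}

The next lemma is a routine consequence of Theorems~\ref{thm:kor} and~\ref{thm:rst}. We prove it in Appendix~\ref{app:missing}.

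\begin{lemma}[Induced Subdivisions]\label{lem:induced}
There is a constant $c_2$ with the following property. Let $J$ be a planar graph with $v$ vertices, all of degree two or three. Every triangle-free graph $\Gamma$ of maximum degree at most three and treewidth at least $c_2v^{10}$ has an induced subgraph that is a subdivision of $J$ in which every edge is subdivided at least once.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:marked} using Lemma~\ref{lem:induced}]
We replace each vertex $u$ of $F$ by a gadget on $13$ vertices, with indices taken modulo $3$. The gadget consists of a center $u$, an inner hexagon $a_0b_0a_1b_1a_2b_2$, an outer hexagon $c_0d_0c_1d_1c_2d_2$, and the edges $ua_i$ and $b_ic_i$. The edges of $F$ at $u$ are attached to distinct vertices $d_i$, following a plane drawing of $F$. The resulting graph $J$ is planar and has $13v$ vertices, all of degree two or three. Take an induced subdivision of $J$ in $\Gamma_\sigma$ from Lemma~\ref{lem:induced}.

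Fix a gadget. The image of its center has degree three, so one of its edges is a point edge. Say that this edge starts the path representing $ua_i$, and that the edge marked by $u$ is attached to $d_j$. Choose $s,s'\in\{0,1\}$ with $s+s'\equiv i-j\pmod 3$. The three paths
\[
u,\ a_t,\ b_{t-s},\ c_{t-s},\ d_{t-s-s'}\qquad(t=0,1,2)
\]
are disjoint apart from $u$, and the one with $t=i$ ends at $d_j$. Keep those paths whose last vertex carries an edge of $F$, and discard the rest of the gadget.

After doing this in every gadget, we are left with a subgraph of $J$ that is a subdivision of $F$. Its image in $\Gamma_\sigma$ satisfies both listed properties. It is still induced: each discarded edge of $J$ is represented by a path with at least two edges, and all interior vertices of that path have been removed.
\end{proof}

\subsection{The Slabs of a Network}

Fix a $g$-network $H$. Consider the graph on all vertices of $\Gamma_\sigma$ whose edges are the order edges of $H$. Its components are the \emph{slabs}. A slab is a \emph{column} if it consists of vertices $x_i$, and a \emph{row} if it consists of vertices $y_i$. The columns partition the positions into intervals, and the rows partition the values into intervals. We write $X(p)$ and $Y(p)$ for the column and row of the point $p$, and we say that $p$ lies in these two slabs.

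A slab is \emph{trivial} if it has one vertex. Every vertex of $H$ has degree at least two in $H$, and so it meets an order edge of $H$. Hence the trivial slabs are exactly the vertices outside $H$. A point is \emph{essential} if its point edge is in $H$. Since $H$ is induced, every non-essential point lies in a trivial slab.

\begin{lemma}\label{lem:slabs}
The slabs of $H$ have the following properties.
\begin{enumerate}
\item[(a)] Every non-trivial slab is a subpath of a ring or of the interior of a wire, and its first and last points are essential.
\item[(b)] Every junction is an interior vertex of a slab, and no slab contains two junctions. The junctions are the only interior vertices of slabs whose point edges are in $H$.
\item[(c)] No two points have both the same column and the same row.
\end{enumerate}
\end{lemma}

\begin{proof}
By (N1), the two order edges at a junction are its ring edges. Thus a junction is interior to its slab, and a slab that meets a ring stays in that ring. Any other non-trivial slab lies in the interior of a wire. An end of a non-trivial slab has only one order edge in $H$, so its point edge is in $H$. An interior vertex whose point edge is in $H$ has degree three, so it is a junction. A slab with two junctions would contain a whole arc, which contradicts (N2). This proves (a) and (b).

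For (c), suppose that $p\ne q$ share a column and a row. Both slabs are non-trivial, so $p$ and $q$ are essential. Together with the parts of the two slabs between them, they form a cycle of $H$ with exactly two point edges. But every cycle of $H$ contains a whole arc or a whole wire, and so it has at least three point edges by (N2).
\end{proof}

\section{Hardness of Counting and Multi-Rectangle Detection}\label{sec:hardness}

This section proves Theorem~\ref{thm:reduction}. We first show how it implies the two dichotomies.

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:rect} using Theorem~\ref{thm:reduction}]
The polynomial cases follow from Theorem~\ref{thm:upper}.

For membership, form a graph on $[k]\times[n]$. For $p<q$, join $(p,s)$ to $(q,t)$ if $s<t$ and the pair $\pi(s),\pi(t)$ is ordered as $\sigma(p),\sigma(q)$. The $k$-cliques of this graph correspond bijectively to the embeddings. Rectangles are handled by deleting vertices.

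For hardness, let $(G,g)$ be a clique instance, where we may assume $g\ge2$ and $E\neq\emptyset$. Enumerate $\C$ until a pattern $\sigma$ with $\tw(\sigma)\ge c_0g^{20}$ appears. The time this takes, and the length $k$ of $\sigma$, are bounded by computable functions of $g$. Apply Theorem~\ref{thm:reduction}. By items 1 and 3, the multi-rectangle instance $(\sigma,\pi,R_1,\dots,R_k)$ is positive if and only if $G$ has a $g$-clique. This proves Theorem~\ref{thm:rect}.

For $S\subseteq[k]$, let $\pi_S$ be the permutation formed by the points whose color is in $S$. Consider
\begin{equation}\label{eq:ie}
\sum_{S\subseteq[k]}(-1)^{k-|S|}\,\#_\sigma(\pi_S).
\end{equation}
An embedding whose set of colors is $T$ contributes $\sum_{S\supseteq T}(-1)^{k-|S|}$, which is $1$ if $T=[k]$ and $0$ otherwise. So~\eqref{eq:ie} counts the colorful embeddings. By items 2 and 3, it equals the number of $g$-cliques of $G$. It can be evaluated with $2^k$ calls to an algorithm that counts $\sigma$, which proves Theorem~\ref{thm:count}.
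\end{proof}

For the rest of the section, fix $\sigma$, $g$ and $G$ as in Theorem~\ref{thm:reduction}. Fix also a $g$-network $H$. It exists by Lemma~\ref{lem:network}, and exhaustive search finds it in time depending only on $k$.

\subsection{From Cliques to Labelings}

\paragraph{Domains.}
Fix a linear order on $V$. For $i,j\in[g]$, define
\[
D_{ij}=\begin{cases}
\{(a,a):a\in V\}&\text{if }i=j,\\
\{(a,b):ab\in E,\ a<b\}&\text{if }i<j,\\
\{(a,b):ab\in E,\ a>b\}&\text{if }i>j,
\end{cases}
\]
and fix a linear order on each $D_{ij}$. We refer to all of these as the \emph{base orders}. The \emph{domain} of a slab is $D_{ij}$ if it lies on the ring $(i,j)$, is $V$ if it lies on a wire, and is $\{*\}$ if it is trivial.

\paragraph{Orders.}
Direct each ring cyclically. Direct the two wires between neighboring rings in opposite directions. Each non-trivial slab $S$ is now traversed in order of either increasing or decreasing index. In the first case let $\preceq_S$ be the base order on its domain. In the second case let $\preceq_S$ be the reverse of the base order.

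\paragraph{Allowed pairs.}
Each point $p$ receives a set $L_p$ of pairs $(\alpha,\beta)$, with $\alpha$ in the domain of $X(p)$ and $\beta$ in the domain of $Y(p)$.
\begin{itemize}
\item If $p$ is an edge of a ring, or an edge of a wire other than its first and last, then $L_p$ consists of all pairs with $\alpha=\beta$.
\item If $p$ is the first or last edge of a wire, then one of its slabs is on a ring and the other is on the wire. The ring side may take any label $(a,b)$ in its domain. The wire side must then take $a$ if the wire joins rings $(i,j)$ and $(i,j+1)$, and must take $b$ if it joins rings $(i,j)$ and $(i+1,j)$.
\item If $p$ is not essential, then $L_p$ consists of all pairs.
\end{itemize}
In the last case one of the two domains is $\{*\}$. Hence $1\le|L_p|\le N$ in all cases.

A \emph{labeling} of a set of points chooses $(\alpha_p,\beta_p)\in L_p$ for each point $p$ in the set. We think of $\alpha_p$ as written on $x_p$, and of $\beta_p$ as written on $y_{\sigma(p)}$. The labeling is \emph{sorted} if, in each slab $S$, the written labels are non-decreasing under $\preceq_S$ as the index increases.

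\begin{lemma}\label{lem:labels}
The sorted labelings of the essential points are in bijection with the $g$-cliques of $G$. Each of them extends uniquely to a sorted labeling of all points.
\end{lemma}

\begin{proof}
Take a sorted labeling of the essential points, and walk around the ring $(i,j)$ in its direction. Inside a slab, the labels do not decrease in the base order, by the choice of $\preceq_S$. Across a point edge of the ring, they do not change. The walk is closed, so all labels written on the ring are equal, say to $(a_{ij},b_{ij})$. This includes the labels on the junctions, which lie inside slabs of the ring.

Now walk along the wire directed from $(i,j)$ to $(i,j+1)$. The first label in its interior is $a_{ij}$, the last is $a_{i,j+1}$, and the labels do not decrease. Thus $a_{ij}\le a_{i,j+1}$. The opposite wire gives the reverse inequality. So $a_{ij}=a_{i,j+1}$, and all labels in the interiors of both wires equal this vertex. In the same way, $b_{ij}=b_{i+1,j}$.

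We may therefore write $a_{ij}=a_i$ and $b_{ij}=b_j$. From $(a_i,b_i)\in D_{ii}$ we get $a_i=b_i$. From $(a_i,a_j)\in D_{ij}$ for $i<j$ we get that $a_1<\dots<a_g$ form a clique. This clique determines all the labels. Conversely, given a clique $a_1<\dots<a_g$, write $(a_i,a_j)$ on the ring $(i,j)$, and write the shared coordinate on each wire. These labels are allowed, and they are constant on each slab, so the labeling is sorted.

Finally, consider an end of a non-essential point. If its slab is trivial, its label must be $*$. Otherwise, by Lemma~\ref{lem:slabs}(a), it lies between two ends of essential points that carry the same label, and it must take that label too. All pairs are allowed for non-essential points, so this forced extension is valid.
\end{proof}

\subsection{From Labelings to Embeddings}

\paragraph{The Text.}
For every $p\in[k]$ and every $(\alpha,\beta)\in L_p$, create a text point $(p,\alpha,\beta)$ of color $p$. We order these points in two ways, breaking any remaining ties arbitrarily:
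\begin{itemize}
\item from left to right, first by the column $X(p)$, then by $\alpha$ under $\preceq_{X(p)}$, and then by $p$;
\item from bottom to top, first by the row $Y(p)$, then by $\beta$ under $\preceq_{Y(p)}$, and then by $\sigma(p)$.
\end{itemize}
The two orders define a permutation $\pi$ of length at most $kN$, which we compute by sorting. For a slab $S$ of $\sigma$, the \emph{text slab} $S$ consists of the text points whose color lies in $S$. Text columns are intervals of positions and text rows are intervals of values. They appear in the same order as in $\sigma$.

\begin{lemma}\label{lem:aligned}
Let $I\subseteq[k]$. Choosing the text point $(p,\alpha_p,\beta_p)$ for each $p\in I$ gives an embedding of the pattern formed by $I$, with each $p$ mapped to color $p$, if and only if the labeling $(\alpha_p,\beta_p)_{p\in I}$ is sorted.
\end{lemma}

\begin{proof}
Let $p<q$ be in $I$. If $X(p)\neq X(q)$, then the point chosen for $p$ is to the left of the point chosen for $q$, whatever their labels. If $X(p)=X(q)$, this holds if and only if $\alpha_p\preceq_{X(p)}\alpha_q$, because equal labels are ordered by color. The same argument applies to the rows, for pairs with $\sigma(p)<\sigma(q)$.
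\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $R_p$ be the rectangle in which the text column $X(p)$ meets the text row $Y(p)$. By Lemma~\ref{lem:slabs}(c), it contains exactly the points of color $p$. This is item 1. Item 3 follows from Lemma~\ref{lem:labels} and from Lemma~\ref{lem:aligned} with $I=[k]$.

For item 2, consider a colorful embedding. It has $k$ points, so it uses each color exactly once. Therefore it has exactly $|S|$ points in each text slab $S$. Its $p$-th point from the left must then lie in the text column $X(p)$. This point is also the $\sigma(p)$-th from the bottom, so it lies in the text row $Y(p)$. Hence it lies in $R_p$ and has color $p$.
\end{proof}

\section{Detection and Approximate Counting in Twin-Closed Classes}\label{sec:twin}

We now prove Theorem~\ref{thm:twin}. Given a clique instance $(G,g)$, we find $\sigma\in\C$ and a $g$-network, and build $\pi$, exactly as in Section~\ref{sec:hardness}.

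Let $\sigma_0$ be the pattern formed by the essential points, and let $k_0$ be its length. It belongs to $\C$, because $\C$ is hereditary. Let $\pi_0$ consist of the text points of essential color, and let $n_0\le k_0N$ be its length. In this section, slabs are the non-trivial slabs restricted to $\sigma_0$, and likewise for text slabs. By Lemmas~\ref{lem:labels} and~\ref{lem:aligned}, $\sigma_0$ has an aligned embedding in $\pi_0$ if and only if $G$ has a $g$-clique.

\subsection{Adding Anchors}

Call a point of $\sigma_0$ a \emph{corner} if it is not the first or last edge of a wire. By Lemma~\ref{lem:slabs}(b), a corner is at an end of its column and at an end of its row. Every slab has at least two points, so each corner determines one side of its column (left or right) and one side of its row (bottom or top). Let $r\le k_0$ be the number of corners.

\paragraph{The Pattern $\sigma^\ell$.}
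For each corner $p$, insert a monotone run $A_p$ of $\ell$ points with consecutive positions and consecutive values. The run is placed immediately next to $p$ in both coordinates, on the two sides that $p$ determines. It is therefore outside the column and the row of $p$. We make $A_p$ decreasing if it is at the top-right or bottom-left of $p$, and increasing otherwise. This amounts to splitting $p$ into two twins and then repeatedly splitting the outer one. Hence the resulting pattern $\sigma^\ell$ belongs to $\C$.

\paragraph{The Text $\pi^m$.}
For each corner $p$, insert into $\pi_0$ a monotone run $B_p$ of $m$ points with consecutive positions and consecutive values, in the same direction as $A_p$. The run is placed immediately outside the text column $X(p)$ and the text row $Y(p)$, on the same sides as $A_p$. If two runs fall between the same two text slabs, each stays next to its own slab. In both coordinates, runs and slabs thus appear in the same order in $\pi^m$ as in $\sigma^\ell$.

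\begin{lemma}[Anchoring]\label{lem:anchor}
Let $m\ge\ell\ge2$.
\begin{enumerate}
\item If $G$ has a $g$-clique, then $\#_{\sigma^\ell}(\pi^m)\ge\binom{m}{\ell}^r$.
\item If $G$ has no $g$-clique, then every embedding of $\sigma^\ell$ in $\pi^m$ maps at least $\ell-r$ points into $\pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:twin} using Lemma~\ref{lem:anchor}]
For detection, take $\ell=m=n_0+r+1$. No embedding can map $\ell-r>n_0$ points into $\pi_0$. So $\pi^m$ contains $\sigma^\ell$ if and only if $G$ has a $g$-clique. Both permutations have length $O(k_0^2N)$, and $k_0$ is bounded by a computable function of $g$. A polynomial-time detection algorithm would therefore make clique detection fixed-parameter tractable.

For approximate counting, set
\[
\ell=r+2k_0+4c+2,\qquad K=k_0+r\ell,\qquad
m=\max\bigl\{n_0^2,\ 1+\ell^{r\ell}(2r+2)^K(r+1)^{2c}\bigr\}.
\]
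The pattern $\sigma^\ell$ has length $K$, which is bounded in terms of $g$ and $c$. The text has length $n=n_0+rm\le(r+1)m$, which is $O(N^2)$ for fixed $g$ and $c$.

If $G$ has a $g$-clique, the number of embeddings is at least $Z_1=(m/\ell)^{r\ell}$. Suppose it has none. We can then specify any embedding by choosing $\ell-r$ pattern points that are mapped into $\pi_0$, their images, and the images of the remaining points. Using $n_0\le\sqrt m$, the number of embeddings is at most
\[
2^K\,n_0^{\ell-r}\,n^{K-(\ell-r)}
\le(2r+2)^K\,m^{K-(\ell-r)/2}
=(2r+2)^K\,m^{r\ell-2c-1}=:Z_0 .
\]
By the choice of $m$,
\[
\frac{Z_1}{Z_0}=\frac{m^{2c+1}}{\ell^{r\ell}(2r+2)^K}>(r+1)^{2c}m^{2c}\ge n^{2c}.
\]
Hence an approximation within a factor of $n^c$ exceeds $n^cZ_0$ if and only if $G$ has a $g$-clique.
\end{proof}

\subsection{Anchors Force the Grid}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
An aligned embedding of $\sigma_0$ extends to an embedding of $\sigma^\ell$ by any choice of $\ell$ points from each $B_p$. This proves item 1.

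For item 2, let $\varphi$ be an embedding that maps fewer than $\ell-r$ points into $\pi_0$. We show that its restriction to $\sigma_0$ is an aligned embedding in $\pi_0$, so that $G$ has a $g$-clique. Each $A_p$ has more than $r$ points that are mapped into the $r$ text runs. So for each corner $p$ we can choose a corner $p'$ such that two points of $A_p$ are mapped into $B_{p'}$.

\paragraph{Each run finds its own copy.}
Let $I=\varphi^{-1}(B_{p'})$. We claim that $I\subseteq A_p$. By symmetry, assume that $A_p$ is decreasing and lies at the top-right of $p$. The set $I$ has consecutive positions and consecutive values, because $B_{p'}$ does. It is monotone and contains two points of $A_p$, so it is decreasing. In particular, $p\notin I$.

The point immediately to the left of $A_p$ is $p$, so $I$ has no point to the left of $A_p$. A point of $I$ to the right of $A_p$ would be below $A_p$. Then $I$ would contain the point immediately below $A_p$, which is again $p$. This proves the claim.

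It follows that $p\mapsto p'$ is injective, and hence is a bijection of the corners. It preserves the left-to-right order of the runs, so $p'=p$. Consequently $\varphi^{-1}(B_p)\subseteq A_p$ for every corner $p$, and all points of $\sigma_0$ are mapped into $\pi_0$. For a point $s$ of $\sigma_0$, let $\chi(s)$ be the color of $\varphi(s)$.

\paragraph{Closed slabs are respected.}
Call a slab \emph{closed} if its first and last points are both corners, say $p$ and $q$. Such a slab $S$ lies immediately between $A_p$ and $A_q$, and the text slab $S$ lies immediately between $B_p$ and $B_q$. The embedding maps a point of $A_p$ into $B_p$ and a point of $A_q$ into $B_q$. So a point $s$ of $\sigma_0$ lies in $S$ if and only if $\varphi(s)$ lies in the text slab $S$. In other words, $s$ and $\chi(s)$ lie in exactly the same closed slabs.

\paragraph{Closed slabs determine the point.}
The only slabs that are not closed are the first and last slabs of each wire. By (N2), every wire has at least four slabs, so every point of $\sigma_0$ lies in at least one closed slab. A point that lies in two closed slabs is determined by them, by Lemma~\ref{lem:slabs}(c).

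It remains to check that a closed slab $S$ has at most one point whose other slab is not closed. If $S$ is on a ring, such a point is the point edge at a junction, and $S$ has at most one junction by Lemma~\ref{lem:slabs}(b). If $S$ is on a wire, it has two points, and they lead to the previous and next slabs of that wire. These cannot be both the first and the last slab, since the wire has at least four.

Thus distinct points lie in distinct sets of closed slabs. We conclude that $\chi(s)=s$ for every $s$, as required.
\end{proof}

\section*{AI/LLM Disclosure}
This paper was written by an AI system. The proofs have not been refereed or machine-checked.

\appendix
\section{Missing Proofs}\label{app:missing}

\subsection{Proof of Lemma~\ref{lem:induced} (Induced Subdivisions)}

Similar arguments are used in~\cite{AAKST21} to pass from induced minors to induced walls. We include the details for the form that we need.

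\begin{proof}
Let $J'$ be $J$ with every edge subdivided three times. By Theorem~\ref{thm:rst}, $J'$ is a minor of an $m\times m$ grid with $m=O(v)$. It is then an induced minor of that grid with every edge subdivided once, since an edge can be removed by deleting its subdividing vertex. The subdivided grid is an induced subgraph of the $(2m-1)\times(2m-1)$ grid. By Theorem~\ref{thm:kor} with $d=3$, if $c_2$ is large enough then $J'$ is an induced minor of $\Gamma$. Let $(B_u)_{u\in V(J')}$ be the corresponding connected sets.

\paragraph{Separating the vertices.}
For each edge $e=uu'$ of $J$, take a shortest path from $B_u$ to $B_{u'}$ whose interior lies in the three sets that subdivide $e$. Let $q_1,\dots,q_s$ be its interior. The path meets all three sets, so $s\ge3$. By minimality, the interior is an induced path, only $q_1$ has a neighbor in $B_u$, and only $q_s$ has a neighbor in $B_{u'}$. Call $q_2$ the \emph{terminal} of $e$.

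For $u\in V(J)$, let $Z_u$ consist of $B_u$ and, for each edge $e$ at $u$, the part of its path from $B_u$ up to and including the terminal. Then $\Gamma[Z_u]$ is connected, and its terminals are pairwise non-adjacent and have degree one in it. Different sets $Z_u$ share only terminals. Since the minor is induced, every edge of $\Gamma$ within $\bigcup_u Z_u$ lies within a single $Z_u$.

It therefore suffices to find, in each $\Gamma[Z_u]$, an induced tree whose leaves are exactly the terminals. The union of these trees is an induced subdivision of $J$, in which each edge has its terminal as an interior vertex.

\paragraph{Finding the trees.}
All paths below are taken in $\Gamma[Z_u]$. Let $Q$ be a shortest path between two of the terminals. If $u$ has degree two, we are done, and any interior vertex of $Q$ serves as the image of $u$.

Otherwise, let $t$ be the third terminal. It is not on $Q$, because it has degree one. Take a shortest path from $t$ to $Q$ and remove its last vertex, obtaining an induced path $Q'$ from $t$ to a vertex $z$. The vertex $z$ is the only vertex of $Q'$ with a neighbor on $Q$. Its neighbors on $Q$ are interior to $Q$, because the ends of $Q$ have degree one.

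If $z$ has exactly one neighbor on $Q$, then $Q\cup Q'$ induces the required tree. If it has more, then $z\ne t$, so $z$ also has a neighbor on $Q'$. By the degree bound, $z$ has exactly two neighbors on $Q$, and they are not adjacent because $\Gamma$ is triangle-free. Deleting the vertices of $Q$ strictly between them leaves the required induced tree, with center $z$.
\end{proof}

\end{document}
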